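# Quantum Privacy Amplification, Eavesdropping and Bound Secrecy for All Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare quantum privacy amplification with the classical processing of measurement results. We present distillable states, and an eavesdropping strategy on them, for which no single-copy measurements followed by two-way public discussion yield any secret key. Earlier separations of this kind held only for prescribed measurements. The states can be chosen to resist also joint measurements on any given number of copies, helped by a quantum memory of any given size. For single-copy measurements we give an example in local dimension 81.

## 1 Introduction

When classical post-processing fails on a noisy quantum channel, is the processing to blame, or only the choice of measurements? If Bell pairs can be distilled from a state, can one always get a secret key by measuring its copies one at a time? If not, is it enough to measure two copies together, or a thousand?

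These questions go back to Gisin and Huttner [1], who optimized the attack on BB84 of an eavesdropper, Eve, with a two-dimensional probe. She overtakes Bob at a bit error rate (BER) of about 15%. Quantum privacy amplification (QPA), which distills Bell pairs before the key is measured [2,3], works up to 25%. They concluded that QPA is the stronger method.

The optimal probe moves the crossing to 14.6% [4], but this limits only one-way processing. Two-way discussion reaches the entanglement limit if Eve measures her probes one by one [5], and 20% against all attacks [6]. Very recently, Sun, Bhatti and Elkouss [7], Mishra and Senthilkumar [8] and Shi et al. [9] proved that 20% for BB84, and 27.6% for the six-state protocol, cannot be exceeded. The secrecy left above these BERs is called *bound*, in analogy with classical bound information [10].

These proofs fix the measurements, and the gap they exhibit is fragile. For the BB84 statistics, reading the key in the third basis restores 25% [11]. For every entangled two-qubit state, operations on two qubits per party give a key [9]. There are also entangled states that give no key for any measurement [12,13], but QPA fails on them too. So none of these results excludes that well-chosen measurements can always replace QPA. We show that they cannot.

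Our setting is the following. Alice and Bob share $N$ copies of a state, and Eve holds a purification and hears the public channel. They have local randomness but no previous secret. If they accept, they output bits $K_A$ and $K_B$, for instance the first bits of their keys. For a given public transcript $t$, the event $K_A=i$, $K_B=j$ is described by a product effect $a_i\otimes b_j$. We speak of a *$(k,r)$-protocol* if, for every transcript:

1. The copies are grouped in blocks of at most $k$, the same blocks for Alice and Bob.
2. Each $a_i$ and each $b_j$ is a sum of terms $|x\rangle\langle x|$, where $x$ lies in a tensor product, over the blocks, of subspaces of dimension at most $r$. The subspaces may change from term to term.

The case $r=1$ contains every protocol in which no quantum operation links different blocks. The measurements may be arbitrary and adaptive, the bases may stay secret, and blocks may be stored while the parties talk.

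The case $r=D^2$ also allows each party to carry a $D$-dimensional quantum memory from block to block. Indeed, $\langle x|$ is then a product of Kraus operators $L:\mathbb C^D\otimes(\text{block})\to\mathbb C^D$, so it depends on each block only through the $D^2$ functionals $\langle i|L|j\rangle$.

**Main result.** *For all $k$ and $r$ there is a Bell-diagonal state with positive distillable entanglement and the following property. For every $(k,r)$-protocol, every $N$ and every transcript $t$, Eve has a guess $Z$ such that*

$$\Pr(K_A=K_B\neq Z\mid t)\le \Pr(K_A\neq K_B\mid t). \tag{1}$$

Thus Eve's error rate on $K_A$ is at most twice Bob's. Conditioned on acceptance, let $\varepsilon_{\rm cor}=\Pr(K_A\ne K_B)$, and let $\varepsilon_{\rm sec}$ be the trace distance of $K_A$ from a uniform bit independent of Eve. She guesses $K_A$ with probability at most $\frac12+\varepsilon_{\rm sec}$, so

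$$\varepsilon_{\rm sec}+2\varepsilon_{\rm cor}\ge \tfrac12 .$$

Not even one secret bit can be obtained, however strong the postselection.

Two earlier separations are related. Watrous [14] found distillable states of which $k$ copies give no entangled pair of qubits, but this does not bound the key extracted from many measured blocks. Zhu and Wang [15] separated restricted from joint decoding in private communication, without two-way discussion.

In Section 2 we construct Eve's strategy and show that it works on all weakly correlated states. In Section 3 we find distillable states among them, which proves the main result. Section 4 gives a much smaller example for $k=r=1$.

## 2 Eavesdropping on weakly correlated pairs

Since Eq. (1) is homogeneous, we leave states unnormalized. Let $\rho>0$ act on $A\otimes B$. When the effect $a\otimes b$ occurs, Eve's state is the transpose of $\sqrt\rho\,(a\otimes b)\sqrt\rho$. We omit the transposition, which she can absorb in her measurement.

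Her strategy uses a fictitious system placed between Alice and Bob. Let $\mathcal C$ be a finite-dimensional $*$-algebra with a faithful trace $\tau$. A *relay* for $\rho$ is a pair of Hermitian operators, $S$ on $A\otimes\mathcal C$ and $T$ on $B\otimes\mathcal C$, with

$$\rho=\tau(ST),$$

where $\tau$ acts on $\mathcal C$ only. We write $S_a={\rm Tr}_A(aS)$ and $T_b={\rm Tr}_B(bT)$, so that ${\rm Tr}[\rho\,(a\otimes b)]=\tau(S_aT_b)$.

For $P\in\mathcal C$ put $W(P)=\tau(PST)$, an operator on $A\otimes B$. On vectors $\zeta=\sum_s z_s\otimes P_s$ of $A\otimes B\otimes\mathcal C$ we define two Hermitian forms:

$$\omega(\zeta)=\Big\|\rho^{-1/2}\sum_s W(P_s)z_s\Big\|^2,\qquad q(\zeta)=\sum_{s,s'}\langle z_{s'}|\,\tau(P_sSP_{s'}^\dagger T)\,|z_s\rangle .$$

The relay is *$r$-good* if, for all subspaces $\mathcal X\subset A$ and $\mathcal Y\subset B$ of dimension at most $r$:

- (a) the compressions of $S$ to $\mathcal X$ and of $T$ to $\mathcal Y$ are positive;
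- (b) $\omega\le q$ on $\mathcal X\otimes\mathcal Y\otimes\mathcal C$, and the same holds with $S$ and $T$ interchanged in the definitions.

For commutative $\mathcal C$ this is close to the auxiliary-variable method of [7,8]. The noncommutative version, and the way it excludes a key, are adapted from [12,13]. There the relay consists of completely positive maps and the inequalities hold on all vectors, which also rules out distillation. We ask for them only on small subspaces, so $S$ and $T$ need not be positive. This leaves room for QPA.

**Claim 1.** *If the state of every block has an $r$-good relay, then Eq. (1) holds. Different blocks may be in different states.*

To prove this, fix a transcript, and let $\rho,S,T,\mathcal C,W$ now denote the tensor products over the blocks. The forms $\omega$ and $q$ are the tensor products of those of the blocks. The relation $0\le\omega\le q$ is preserved by tensor products, and so is positivity of the compressions.

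Hence $S_a\ge0$ and $T_b\ge0$ for all effects allowed by restriction 2. Taking $\zeta=x\otimes y\otimes P$ and summing over the terms of $a$ and $b$, we also get

$${\rm Tr}\big[(a\otimes b)\,W(P)^\dagger\rho^{-1}W(P)\big]\le\tau(PS_aP^\dagger T_b). \tag{2}$$

Now interchange $S$ and $T$, and replace $P$ by $P^\dagger$. The right side is unchanged, while $W(P)$ becomes $\tau(P^\dagger TS)=W(P)^\dagger$. So Eq. (2) also holds with $W(P)\rho^{-1}W(P)^\dagger$ on the left.

Let $O=\rho^{-1/2}W(P)\rho^{-1/2}$ and $H(P)=(O+O^\dagger)/2$. This is an observable of Eve's, and $H(1-P)=1-H(P)$. Since $H(P)^2\le(O^\dagger O+OO^\dagger)/2$, the two inequalities give

$${\rm Tr}\big[\sqrt\rho\,(a\otimes b)\sqrt\rho\;H(P)^2\big]\le\tau(PS_aP^\dagger T_b). \tag{3}$$

It remains to choose $P$. Write $S_i=S_{a_i}$, $T_j=T_{b_j}$ and $p_{ij}=\tau(S_iT_j)$. With inverses taken on the support, put

$$\Sigma=S_0+S_1,\qquad M=\Sigma^{-1/2}S_1\Sigma^{-1/2},\qquad P=\Sigma^{1/2}M\Sigma^{-1/2}.$$

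Since $0\le M\le1$, we have $M(1-M)\le\frac14$. Therefore

$$PS_0P^\dagger=\Sigma^{1/2}M^2(1-M)\Sigma^{1/2}\le\tfrac14S_1,$$

$$(1-P)S_1(1-P)^\dagger=\Sigma^{1/2}M(1-M)^2\Sigma^{1/2}\le\tfrac14S_0 .$$

Eve measures $H=H(P)$ and guesses $Z=1$ if the result exceeds $\frac12$. The projector for $Z=1$ is at most $4H^2$, and that for $Z=0$ is at most $4(1-H)^2$.

By Eq. (3), the event $K_A=K_B=0$, $Z=1$ has weight at most $4\tau(PS_0P^\dagger T_0)\le p_{10}$. By Eq. (3) applied to $1-P$, the event $K_A=K_B=1$, $Z=0$ has weight at most $p_{01}$. The sum of these two bounds is Eq. (1).

We now construct good relays for a large class of states, with no reference to their dimension.

**Claim 2.** *Let $\rho=1+\sum_iA_i\otimes B_i$ with $A_i,B_i$ Hermitian, and $\rho\ge\lambda1$ with $0<\lambda\le1$. Suppose that for all unit vectors $x,y$*

$$\sum_i\langle x|A_i|x\rangle^2\le\eta^2,\qquad\sum_i\langle y|B_i|y\rangle^2\le\eta^2,\qquad \eta^2\le\frac{\lambda}{25r^2}. \tag{4}$$

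*Then $\rho$ has an $r$-good relay.*

We use anticommuting matrices, as in Tsirelson's construction [16]. Take anticommuting Hermitian unitaries $\Gamma_i$ such that every product of distinct ones is traceless. Let $\mathcal C$ be their matrix algebra, $\tau$ the normalized trace, and $\|P\|_2^2=\tau(P^\dagger P)$. The relay is

$$S=1+\sum_iA_i\otimes\Gamma_i,\qquad T=1+\sum_iB_i\otimes\Gamma_i .$$

Clearly $\tau(ST)=\rho$. By Eq. (4), $\|\sum_ic_iA_i\|\le\eta|c|$ for real $c$, and likewise for the $B_i$. The hypotheses are symmetric in Alice and Bob, so it suffices to check (a) and the first half of (b).

Choose orthonormal bases $x_\alpha$ of $\mathcal X$ and $y_\beta$ of $\mathcal Y$. Write $\zeta=\sum x_\alpha\otimes y_\beta\otimes P_{\alpha\beta}$ and $\|\zeta\|^2=\sum\|P_{\alpha\beta}\|_2^2$.

*Lower bound on $q$.* The entries of the compression of $S$ are

$$S_{\alpha'\alpha}=\delta_{\alpha'\alpha}+\sum_iu_i\Gamma_i,\qquad u_i=\langle x_{\alpha'}|A_i|x_\alpha\rangle .$$

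The real and imaginary parts of $u$ have length at most $\eta$, so $\|\sum_iu_i\Gamma_i\|\le2\eta$. The compression is therefore within $2r\eta\le\frac25$ of the identity. The same holds for $T$, which proves (a). Furthermore,

$$q(\zeta)=\sum\tau\big(P_{\alpha'\beta'}^\dagger\,T_{\beta'\beta}\,P_{\alpha\beta}\,S_{\alpha'\alpha}\big).$$

This is the form of a product of two commuting Hermitian operators. One multiplies by the entries of $T$ on the left, the other by those of $S$ on the right. By the same estimate each is within $\frac25$ of the identity, so

$$q(\zeta)\ge\tfrac9{25}\|\zeta\|^2. \tag{5}$$

*Removing the trace.* Between $z'\otimes1$ and $z\otimes P$, both sesquilinear forms take the value $\langle z'|W(P)|z\rangle$, because $W(1)=\rho$. Thus every $z'\otimes 1$ lies in the kernel of $q-\omega$, and we may assume that all $P_{\alpha\beta}$ are traceless.

*Upper bound on $\omega$.* For traceless $P$,

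$$W(P)=\sum_ic_i\,(A_i\otimes1+1\otimes B_i)+\sum_{i,j}c_{ij}\,A_i\otimes B_j,$$

with $c_i=\tau(P\Gamma_i)$ and $c_{ij}=\tau(P\Gamma_i\Gamma_j)=-c_{ji}$. Bessel's inequality gives

$$\sum_i|c_i|^2+\tfrac12\sum_{i,j}|c_{ij}|^2\le\|P\|_2^2 .$$

For a unit vector $x$, the map $c\mapsto\sum_ic_iA_ix$ on complex vectors has norm at most $\sqrt2\eta$, and similarly on Bob's side. The tensor product of these two maps has norm at most $2\eta^2$. With the Cauchy–Schwarz inequality this yields

$$\|W(P)\,x\otimes y\|^2\le8\eta^2(1+\eta^2)\|P\|_2^2 .$$

There are at most $r^2$ terms in $\zeta$, and $\rho^{-1}\le1/\lambda$. Hence

$$\omega(\zeta)\le\frac{8r^2\eta^2(1+\eta^2)}{\lambda}\|\zeta\|^2\le\frac8{25}\cdot\frac{26}{25}\|\zeta\|^2\le\frac9{25}\|\zeta\|^2 .$$

Together with Eq. (5), this proves (b) and Claim 2.

Note that Claim 2 bounds $\rho$ from below but not from above. The correlation may be very large on vectors that are entangled between Alice and Bob. We shall exploit this.

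## 3 Hidden Bell pairs and quantum privacy amplification

Our state has two parts. One hides a Bell pair behind a flag that product vectors can hardly excite. The other is a weakly entangled reference, many copies of which do excite the flag. The reference is applied by postselected teleportation, as in the activation of entanglement [17].

We first need two tools. For a Hermitian $V$, let $h(V)$ be the maximum of $\langle x\otimes y|V|x\otimes y\rangle$ over unit vectors $x$ of Alice and $y$ of Bob.

Say that $V$ is of *positive type* if $V=\sum_Uc_U\,U\otimes\bar U$ with $c_U\ge0$, where $U$ runs over the Hermitian Pauli strings. This class is closed under sums, products and tensor products. With $A_U=\sqrt{c_U}\,U$ and $B_U=\sqrt{c_U}\,\bar U$ we have

$$\sum_U\langle x|A_U|x\rangle^2=\langle x\otimes\bar x|V|x\otimes\bar x\rangle\le h(V),$$

and likewise for Bob. So for $\rho=1+V$ we may take $\eta^2=h(V)=h(\rho)-1$ in Eq. (4).

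The second tool is a known multiplicativity property [18]. If $Y$ is separable and $Y'\ge0$, then

$$h(Y\otimes Y')\le h(Y)\,h(Y'). \tag{6}$$

To see it, write $Y=\sum_j\alpha_j\otimes\beta_j$ with positive factors. Let $x_j={\rm Tr}_1[(\alpha_j\otimes1)|x\rangle\langle x|]\ge0$, and define $y_j$ similarly. Then

$$\langle x\otimes y|Y\otimes Y'|x\otimes y\rangle=\sum_j{\rm Tr}[Y'(x_j\otimes y_j)]\le h(Y')\sum_j{\rm Tr}\,x_j\,{\rm Tr}\,y_j .$$

The last sum is the mean of $Y$ in a product state, so it is at most $h(Y)$.

Now fix $k$ and $r$, and put

$$\delta=\frac{2^{-k}}{25r^2},\qquad \epsilon=\frac{\delta}{4k},\qquad n=\frac{32\cdot25^k}{\delta^2}.$$

The number $n$ is an even integer. Take $n$ anticommuting Pauli strings $\gamma_1,\dots,\gamma_n$ on $n/2$ qubits, and define

$$G=\frac1n\sum_{i=1}^n\gamma_i\otimes\bar\gamma_i .$$

Its terms commute and square to one, so $\|G\|\le1$. Let $\Phi=\frac14\sum_UU\otimes\bar U$ be the projector on the Bell state $(|00\rangle+|11\rangle)/\sqrt2$. For an integer $m$ chosen below, our state is

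$$\sigma=\nu\otimes\chi,\qquad \nu=1+2G+2G^2,\qquad \chi=1+\epsilon\left(\frac{1+G}{1+1/n}\right)^{\otimes m}\!\otimes\Phi . \tag{7}$$

We have $\nu=\frac12+2(G+\frac12)^2\ge\frac12$ and $\chi\ge1$. For $j\le k$ it follows that $\sigma^{\otimes j}\ge2^{-k}$. Moreover $\sigma^{\otimes j}-1$ is of positive type, and in particular $\sigma$ is Bell diagonal.

**Blocks of $k$ copies are weakly correlated.** The squared means of anticommuting Hermitian unitaries sum to at most 1. By Cauchy–Schwarz, $h(G)\le1/n$. Next,

$$G^2=\frac1n+\frac1{n^2}\sum_{l\ne l'}(i\gamma_l\gamma_{l'})\otimes\overline{(i\gamma_l\gamma_{l'})} .$$

For fixed $l$ the observables $i\gamma_l\gamma_{l'}$ anticommute, so the same argument gives $h(G^2)\le2/n$.

The operator $\nu^{\otimes j}-1$ is a polynomial without constant term in $j$ commuting copies of $G$. Its coefficients are nonnegative and sum to $5^j-1$. Each monomial is one copy of $G$ times an operator of norm at most 1. Its mean in a product vector is thus at most $h(G^2)^{1/2}$, and

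$$h(\nu^{\otimes j})\le1+5^k\sqrt{2/n}=1+\delta/4 .$$

Each $1+\gamma_i\otimes\bar\gamma_i$ is separable, hence so is their average $1+G$, and $h(1+G)\le1+1/n$. Replacing $\Phi$ by $1$ in Eq. (7) gives a separable operator $\chi_+\ge\chi$. By Eq. (6), $h(\chi_+)\le1+\epsilon$. Using Eq. (6) again, for $j\le k$,

$$h(\sigma^{\otimes j})\le(1+\epsilon)^k(1+\delta/4)\le e^{\delta/2}\le1+\delta .$$

So $\sigma^{\otimes j}$ satisfies Eq. (4) with $\lambda=2^{-k}$ and $\eta^2=\delta$. By Claims 1 and 2, Eq. (1) holds for every $(k,r)$-protocol, *whatever the value of $m$*.

**The state is distillable.** From $m$ copies of $\sigma$, Alice and Bob keep the $m$ references $\nu$ and one $\chi$. Each of them pairs the $l$-th flag register of $\chi$ with the $l$-th reference, and projects each such local pair on the maximally entangled state. They continue only if all projections succeed, which happens with positive probability.

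Since $\nu^T=\nu$, the two remaining qubits are left in a state proportional to

$${\rm Tr}_{\rm flags}\big[(\nu^{\otimes m}\otimes1)\,\chi\big].$$

The normalized traces of $G$, $G^2$ and $G^3$ are $0$, $1/n$ and $0$. Hence ${\rm Tr}(\nu G)/{\rm Tr}\,\nu=2/(n+2)$, and the state is proportional to

$$1+s\,\Phi,\qquad s=\epsilon\left(\frac{1+2/(n+2)}{1+1/n}\right)^m .$$

As $n>2$, the bracket exceeds 1, and we choose $m$ so that $s>2$. The fidelity $(1+s)/(4+s)$ with the Bell state is then above $\frac12$. From such pairs, recurrence followed by hashing produces Bell pairs, and hence secret key, at a positive rate [3]. This completes the proof of the main result.

The result carries over to channels. The state $\sigma$ is the Choi state of a Pauli channel, which therefore has positive two-way quantum capacity. Sending a vector $x$ through it is equivalent, up to a constant factor, to applying the effect $|\bar x\rangle\langle\bar x|$ to Alice's half of $\sigma$. The proof of Claim 1 never used the normalization of the effects. Hence *no prepare-and-measure protocol obtains a key over this channel*, even if Alice entangles $k$ signals at a time and Bob measures them jointly.

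## 4 A smaller example

The dimension in Eq. (7) is enormous. For $k=r=1$ we now give an example in local dimension 81, in which two copies already yield an entangled pair of qubits.

Let $d=27$ and let $F$ be the swap on $\mathbb C^d\otimes\mathbb C^d$. The reference is the Werner state $\nu=1-F/26$. We have $F=\sum_iL_i\otimes L_i$ for any orthonormal basis $L_i$ of Hermitian matrices. So Claim 2 applies with $\eta^2=1/26$ and $\lambda=25/26$, and $\nu$ has a 1-good relay. Also ${\rm Tr}(F\nu)/{\rm Tr}\,\nu=-1/701$.

The second state acts on two $d$-dimensional systems $A_1,B_1$ and two qubits $A_2,B_2$:

$$\chi=1\otimes(1+2\Phi)+\beta\,(F+\theta)\otimes1,\qquad\theta=10^{-3},$$

with $0<\beta<1$ small. Projecting $A_1,B_1$ against $\nu$, as in Section 3, leaves the qubits in a state proportional to

$$\big[1+\beta(\theta-\tfrac1{701})\big]1+2\Phi .$$

Its fidelity exceeds $\frac12$ for every such $\beta$.

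We show that $\chi$ has a 1-good relay if $\beta$ is small enough. The algebra $\mathcal C$ is a direct sum of two parts.

- The first consists of functions of twelve qubit states $\phi$ that form an icosahedron on the Bloch sphere. Each has trace weight $\frac12$, with $S_\phi=1\otimes|\phi\rangle\langle\phi|$ and $T_\phi=1\otimes|\bar\phi\rangle\langle\bar\phi|$.
- The second consists of the matrices on $C=\mathbb C^d$, with trace $\beta\,{\rm Tr}$. Here $S=F_{A_1C}+\kappa$ and $T=F_{B_1C}+\kappa$, where $\kappa>0$ solves $2\kappa+d\kappa^2=\theta$.

The two parts give the two terms of $\chi$, and (a) is clear. For a unit product vector $z=x\otimes y$, the inequality $\omega\le q$ is equivalent to

$$\Delta(w,P):=\langle w|\chi|w\rangle-2\,{\rm Re}\langle w|W(P)|z\rangle+q(z\otimes P)\ge0\quad\text{for all }w,P,$$

as one sees by minimizing over $w$. The form $\Delta$ is unchanged when a multiple of $(z,1)$ is added to $(w,P)$, and it is nonnegative for $w=0$. We may therefore take $w$ to be a unit vector orthogonal to $z$.

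Split $\Delta=\Delta_0+\beta\Delta_1$ according to the two parts of $\mathcal C$. Let $w_\phi=\langle\phi\bar\phi|w\rangle$ and $z_\phi=\langle\phi\bar\phi|z\rangle$, which are vectors of $A_1\otimes B_1$. Since $\|z_\phi\|\le1$,

$$\Delta_0=\tfrac12\sum_\phi\|w_\phi-P_\phi z_\phi\|^2\ \ge\ f_0:=\tfrac12\sum_\phi\Big(\|w_\phi\|^2\|z_\phi\|^2-|\langle w_\phi|z_\phi\rangle|^2\Big)\ge0 .$$

Let $f_1=\min_P\Delta_1$. The quadratic term of $\Delta_1$ is at least $\kappa^2\,{\rm Tr}\,P^\dagger P$, so $f_1$ is finite and continuous in $(x,y,w)$. So is $f_0$, and these triples form a compact set. It therefore suffices to show that $f_1>0$ wherever $f_0=0$. Then $f_0+\beta f_1\ge0$ everywhere for all small $\beta$.

Suppose that $f_0=0$. Its summand is a nonnegative polynomial of degree four in the Bloch vector, and the icosahedron is a spherical 5-design. Hence $w_\phi$ and $z_\phi$ are linearly dependent for every qubit state $\phi$.

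Write $z_\phi=x(\bar\phi)\otimes y(\phi)$ and $w_\phi=w(\bar\phi,\phi)$, where $x(\cdot)$ and $y(\cdot)$ are linear and $w(\cdot,\cdot)$ is bilinear. A polynomial in $(u,v)$ that vanishes whenever $u=\bar v$ vanishes identically. So $w(u,v)$ and $x(u)\otimes y(v)$ are linearly dependent for all $u,v\in\mathbb C^2$. A linear map on $\mathbb C^2$ that is pointwise parallel to an injective one is a multiple of it. This leaves three cases.

- If $x(\cdot)$ and $y(\cdot)$ are both injective, then $w\propto z$, which is excluded.
- If $x(\cdot)$ is injective and $y=y_1\otimes y_2$, then $w=x\otimes y_1\otimes y_2'$ with $y_2'\perp y_2$. The same holds with the parties exchanged.
- If $x=x_1\otimes x_2$ and $y=y_1\otimes y_2$, then $w=x_1\otimes y_1\otimes w_2$ with $w_2\perp x_2\otimes y_2$.

In the last two cases, $w$ and $z$ are orthogonal on the qubits. The second part of $W(P)$ acts trivially on the qubits, so the cross term of $\Delta_1$ vanishes. Moreover, $A_1$ and $B_1$ are in a product state in $w$, so $\langle w|F\otimes1|w\rangle\ge0$. Hence $f_1\ge\theta>0$. The argument is unchanged when $S$ and $T$ are interchanged, so the relay is 1-good.

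Finally, give each party the space $\mathbb C^{27}\oplus\mathbb C^{54}$. Take the equal mixture of the normalized $\nu$, on the first summands, and the normalized $\chi$, on the second. Alice and Bob can sort the copies locally, so the mixture is distillable.

Eve can also learn from her purification which state each copy is in, while keeping a purification of that state. Compressing the effects to the corresponding summands preserves restriction 2. Claim 1 then gives Eq. (1) for every $(1,1)$-protocol.

The dimension can be lowered further with a computer-assisted result of Faisal [13]. For the two-qutrit state $\nu=1579-543F$, his certificate makes the "reversed block matrix" positive. Together with the complete positivity of his two local maps, this gives (a) and (b). Here ${\rm Tr}(F\nu)/{\rm Tr}\,\nu=-25/2097$, so $d=3$ and $\theta=10^{-2}$ give an example in local dimension 9. Nothing else in this paper depends on that certificate.

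## 5 Conclusion

The advantage of QPA over classical processing is not an artifact of badly chosen measurements. There are distillable states on which Eve errs at most twice as often as Bob, for all single-copy measurements and all public discussions. For any block length and memory size fixed in advance, there are such states that also defeat joint measurements with those resources. The conclusion drawn in [1] from one attack on one protocol thus holds, for suitable states, for all protocols of this kind.

Several questions remain. Our distillation rates are tiny, and we do not know whether they can be made large while Eq. (1) still holds. The memory we allow is much smaller than one signal. We restrict both parties and give them common blocks, so the case where one of them has a full quantum computer is open. Unlike [9], we do not treat the expansion of a previously shared secret. Finally, the smallest dimension in which the separation occurs is not determined here.
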